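\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\loc}{{\rm ll}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\rank}{rank}

\title{The $p$-divisible groups of wild covers of ordinary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

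\begin{abstract}
Let $G$ be a finite $p$-group, with $p$ odd, and let $Y \to X$ be a $G$-Galois cover of an ordinary curve in characteristic $p$.
The ramification of the cover determines the $p$-rank of $Y$, but in general not its $a$-number, Newton polygon or Ekedahl-Oort type.
We determine exactly which polarized $p$-divisible groups with $G$-action occur, up to ordinary factors, for the Jacobians of such covers with prescribed completions at the branch points.
They are obtained from the Harbater-Katz-Gabber curves of the branch points by multiplying Frobenius by an isometry which differs from the identity by a $G$-trace.
For $G=\ZZ/p$ we deduce that the ramification breaks determine the non-ordinary part of the $p$-divisible group if and only if they all divide $p-1$. This answers a question of Farnell and Pries and proves its converse.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$, let $G$ be a finite $p$-group, and let $Y \to X$ be a $G$-Galois cover of smooth projective connected $k$-curves, with $X$ ordinary.
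The basic examples are the Artin-Schreier curves $y^p-y=f(x)$, for which $G=\ZZ/p$, $X=\PP^1$, and the ramification breaks are the orders of the poles of $f$.
The Riemann-Hurwitz and Deuring-Shafarevich formulas give the genus $g_Y$ and the $p$-rank $s_Y$ in terms of $g_X$ and the ramification.
One would like to know what the ramification says about the rest of the $p$-divisible group $\Jac(Y)[p^\infty]$.

Most earlier work treats one invariant at a time, for $G=\ZZ/p$.
Suppose first that every break divides $p-1$.
Then the breaks determine the Newton polygon, by Zhu \cite{Zhu} for $X=\PP^1$ and by Kramer-Miller and Upton \cite{KMU} in general.
Farnell and Pries \cite{FP} proved that they determine the $a$-number when $X=\PP^1$, and asked whether they determine the Ekedahl-Oort type and the Dieudonn\'e module.
Powers of the Cartier operator are studied in \cite{Groen, BCKU}.
For arbitrary breaks, Booher and Cais \cite{BC} bounded the $a$-number, and Cais and Ulmer \cite{CU} showed that the lower bound is attained.
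When $p=2$, the ramification determines the Ekedahl-Oort type \cite{EP, BGK}.

For general $G$, Garnek \cite{Garnek} proposed that the de Rham cohomology of $Y$, as a $G$-module, splits into a global part and local parts. He proved this under a hypothesis on the cover and related the local parts to Harbater-Katz-Gabber curves. See \cite{GarnekCrys} for crystalline cohomology when the Sylow $p$-subgroup is cyclic.

In this paper we find all of the $p$-divisible groups that occur. From now on $p$ is odd and $W=W(k)$.
Let $M(Y)$ be the part of $H^1_{\rm crys}(Y/W)$ with slopes strictly between $0$ and $1$.
Together with $s_Y$, it determines $\Jac(Y)[p^\infty]$.
The {\it local datum} $\Sigma$ of the cover is the product of the complete local rings of $Y$ at the ramification points, with its $G$-action.
Let $M_\Sigma$ be the direct sum, over the ramification points, of the Dieudonn\'e modules of the associated Harbater-Katz-Gabber curves (see Section \ref{Slocal}).

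\begin{theorem} \label{Tmain}
Let $\Sigma$ be a local datum for $G$ and let $N$ be a principally polarized Dieudonn\'e module over $k$ with an action of $G$. The following are equivalent.
\begin{enumerate}
\item[(a)] There are an ordinary $k$-curve $X$ and a connected $G$-Galois cover $Y \to X$ with local datum $\Sigma$ such that $M(Y) \cong N$.
\item[(b)] $N \cong (M_\Sigma, gF)$ for a symplectic automorphism $g$ of the form
\[ g = 1+\sum_{\tau \in G} \tau h \tau^{-1}, \qquad h \in \End_W(M_\Sigma). \]
\end{enumerate}
Both isomorphisms are required to respect the polarization and the action of $G$.
\end{theorem}

The implication from (a) to (b) is a Deuring-Shafarevich formula for the whole $p$-divisible group.
The harder implication is the converse, which says that there is no further constraint. It allows the genus of $X$ to be large.
The theorem reduces to semilinear algebra the question of which Newton polygons, Ekedahl-Oort types and $a$-numbers are compatible with given ramification.

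For $G=\ZZ/p$ the answer is explicit. Write $\ZZ_p[\zeta_p]=\ZZ_p[\pi]$ with $\pi^{p-1}=-p$, and let
\[ M_d=\bigoplus_{j=1}^{d-1} W[\pi]\, e_j, \qquad Ve_{pj \bmod d}=\pi^{\lfloor pj/d \rfloor}e_j. \]
Its polarization is described in Lemma \ref{Lmonomial}.
Let $H_{a,b}$ be the $p$-divisible group whose Dieudonn\'e module is spanned by $f_0,f_1,\ldots$ with $Vf_i=f_{i+a}$, $Ff_i=f_{i+b}$ and $pf_i=f_{i+a+b}$. It is minimal in the sense of Oort \cite{Oort}.

\begin{theorem} \label{TAS}
Fix positive integers $d_1,\ldots,d_m$ prime to $p$, with $m \geq 1$. Consider the $\ZZ/p$-covers $Y \to X$ of ordinary curves which have $m$ branch points, with breaks $d_1,\ldots,d_m$.
\begin{enumerate}
\item The modules $M(Y)$ that occur are exactly the $(\bigoplus_i M_{d_i}, gF)$, where $g$ is a $W[\pi]$-linear isometry and $g \equiv 1 \bmod \pi$.
\item If every $d_i$ divides $p-1$ then, with $\gamma_i=(p-1)/d_i$ and $s=pg_X+(m-1)(p-1)$,
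\[ \Jac(Y)[p^\infty] \cong ({\mathbb Q}_p/\ZZ_p \times \mu_{p^\infty})^{s} \times \prod_{i=1}^m \prod_{j=1}^{d_i-1} H_{j\gamma_i,\,(d_i-j)\gamma_i}. \]
\item If some $d_i$ does not divide $p-1$, then two of these covers have non-isomorphic $M(Y)$, even after forgetting the action and the polarization. Unless $(p,d_i)=(3,5)$, two of them have different $a$-numbers.
\end{enumerate}
\end{theorem}

Part (2) answers Question 1 of \cite{FP}. Since $H_{a,b}$ has $a$-number $\min(a,b)$, it also recovers their formula $a_Y=\sum_i \gamma_i \lfloor d_i^2/4 \rfloor$.
Part (1) shows that $M(Y)/\pi M(Y)$ always depends only on the breaks. This is the analogue for odd $p$ of \cite{EP, BGK}, where $\pi=-2$.
Question 2 of \cite{FP} asks for further families with constant invariants, and Corollary \ref{Cfamilies} gives some.

To prove that (b) implies (a), we smooth a nodal curve built from Harbater-Katz-Gabber curves. A degeneration of this kind was used in \cite{BP} to obtain generic Newton polygons.
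The difficulty is that smoothing moves Frobenius only slightly, while $g$ is arbitrary.
We therefore attach auxiliary curves, permuted freely by $G$, whose cohomology receives homomorphisms from $N/p^nN$ with large poles in the smoothing parameter.
With their help, a small change of Frobenius produces any prescribed $g$ and makes the base ordinary.
A fixed point argument then realizes this change by a curve.

\section{Background}

\subsection{Covers and local data} \label{Slocal}

A {\it $G$-curve} is a smooth projective curve $Y$, possibly disconnected, with a $G$-action for which the set $S$ of points with non-trivial stabilizer is finite.
A {\it local datum} is a non-empty finite product $\Sigma$ of rings ${\rm Ind}_I^G\, k[[u]]$, where $I \neq 1$ is a subgroup of $G$ acting faithfully on $k[[u]]$.
We say that $Y$ has local datum $\Sigma$ if $\prod_{y \in S} \widehat{\OO}_{Y,y} \cong \Sigma$ equivariantly. We keep the name $\Sigma$ after extending $k$.

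By \cite{Harbater, Katz}, an action of $I$ on $k[[u]]$ extends to an $I$-Galois cover $Y_I \to \PP^1$ which is totally ramified at $\infty$ and \'etale elsewhere. This is the Harbater-Katz-Gabber curve.
Let $Y_\Sigma=\coprod G \times^I Y_I$ and $M_\Sigma=H^1_{\rm crys}(Y_\Sigma/W)$.
Each component of $Y_\Sigma$ has $p$-rank $0$ and contains exactly one point of $S$. Also $M_\Sigma^G=0$, because $Y_\Sigma/G$ is a union of lines.
If $Y$ is connected with local datum $\Sigma$ and $X=Y/G$, then the Riemann-Hurwitz formula and the Deuring-Shafarevich formula \cite{Crew} give
\begin{equation} \label{Erank}
\rank M(Y)=2|G|(g_X-s_X)+\rank M_\Sigma.
\end{equation}

\subsection{Dieudonn\'e modules with a group action}

Let $\sigma$ be the Frobenius of $W$.
A {\it $G$-crystal} is a Dieudonn\'e module $M$, free of finite rank over $W$, with a perfect alternating form satisfying $\langle Fx,y\rangle=\langle x,Vy\rangle^\sigma$ and an action of $G$ preserving $F$ and the form.
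It decomposes as $M_{(0)} \oplus M^\loc \oplus M_{(1)}$, with slopes $0$, in $(0,1)$, and $1$.
The summands $M_{(0)}$ and $M_{(1)}$ are isotropic and orthogonal to $M^\loc$.
We call $M$ {\it local-local} if $M=M^\loc$.
A Dieudonn\'e module $D$ is {\it ordinary} if $D^\loc=0$, or equivalently if $F$ is bijective on $D/VD$.
For a perfect $k$-algebra $R$, write $M_R=M \otimes_W W(R)$.

Let $h\colon M \to M'$ be a $W$-linear map of $G$-crystals. Let $h^*$ be its adjoint, and set
\[ \Tr h=\sum_{\tau \in G} \tau h \tau^{-1}, \qquad \phi(h)=FhF^{-1}=V^{-1}hV. \]
Then $\phi(h^*)=\phi(h)^*$. We call $h$ {\it filtered} if $h(VM) \subset VM'$, or equivalently if $\phi(h)$ is integral. An endomorphism $h$ is {\it skew} if $h^*=-h$.

A {\it trace} is a map of the form $\Tr h$, and we write $h \sim h'$ if $h-h'$ is a trace.
The traces are the equivariant maps which factor through a free $W[G]$-module. They are stable under adjoints and under composition with equivariant maps, and they include $|G|$ times any equivariant map.
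If $a-1$ is topologically nilpotent, then $a^{-1/2}$ denotes the binomial series. Its coefficients lie in $\ZZ_p$, since $p$ is odd.

\subsection{Twists}

\begin{definition}
If $g$ is an equivariant isometry of $M$, let $M^g$ be the $G$-crystal $(M,gF,Vg^{-1})$. A {\it twist} of $M$ is a $G$-crystal isomorphic to $M^g$ for some $g \sim 1$.
A {\it stable isometry} is a filtered equivariant map $\alpha\colon M \to M'$ such that $\phi(\alpha) \sim \alpha$ and $\alpha^*\alpha \sim 1$.
\end{definition}

Being a twist is an equivalence relation. Condition (b) of Theorem \ref{Tmain} says that $N$ is a twist of $M_\Sigma$.

\begin{lemma} \label{Ltwist}
Let $M$ be a local-local $G$-crystal with $M^G=0$.
\begin{enumerate}
\item Every endomorphism of $M$ which is a trace is topologically nilpotent.
\item Every twist of $M$ is local-local.
\item If there is a stable isometry $\alpha\colon M \to M'$ and $\rank M'=\rank M$, then $M'$ is a twist of $M$.
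\end{enumerate}
\end{lemma}

\begin{proof}
The identity of a non-zero $W[G]$-summand $T$ of $M$ is not a trace. Otherwise $H^1(G,T)=0$, and $T^G=0$ would surject onto $(T/pT)^G \neq 0$.
Part (1) follows by Fitting's lemma.

Suppose $g \sim 1$. Then $(gF)^i-F^i$ is the trace of a $\sigma^i$-linear map. For large $i$ so is $F^i$, which is divisible by $|G|$.
Hence the identity of the slope $0$ part of $M^g$ is a trace, and this part vanishes. By duality so does the slope $1$ part.

For (3), let $a=\alpha^*\alpha$. Both $a$ and $\phi(a)=\phi(\alpha)^*\phi(\alpha)$ are $\sim 1$. So $a^{-1/2}$ is defined, and $a^{-1/2} \sim 1 \sim \phi(a^{-1/2})$.
After replacing $\alpha$ by $\alpha a^{-1/2}$, it is an isometry and hence bijective. It identifies $M'$ with $M^g$ for $g=\alpha^{-1}\phi(\alpha) \sim 1$.
\end{proof}

The next two lemmas are standard successive approximations; compare \cite{Oort, Vasiu}. Let $A=\End_{W[G]}(M)$.

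\begin{lemma} \label{Lrigid}
Let $\varpi=p$, or let $\varpi=\pi$ when a central subgroup of $G$ of order $p$ makes $M$ a $W[\pi]$-module.
Suppose that $A \subset A_+ \oplus A_0 \oplus A_- \subset \varpi^{-c}A$, for $W[\varpi]$-lattices such that $\phi$ is topologically nilpotent on $A_+$, $\phi$ is bijective on $A_0$, and $\phi^{-1}$ is topologically nilpotent on $A_-$.
Then $M^g \cong M$ for every isometry $g \in 1+\varpi^{2c+1}A$.
\end{lemma}

\begin{proof}
Every $x \in A$ equals $y-\phi(y)$ with $y,\phi(y) \in \varpi^{-c}A$. Indeed, use $\sum_{i \geq 0}\phi^i$ on $A_+$, Lang's theorem on $A_0$, and $-\sum_{i \geq 1}\phi^{-i}$ on $A_-$.
If $g=1+\varpi^\nu x$ with $\nu>2c$, then
\[ (1+\varpi^\nu y)^{-1}\, g\, \phi(1+\varpi^\nu y) \in 1+\varpi^{2\nu-2c}A. \]
Iterating gives $g=\gamma\phi(\gamma)^{-1}$ with $\gamma \in 1+\varpi A$.
The equation $g^*g=1$ says that $\gamma^*\gamma$ is fixed by $\phi$. So $\gamma(\gamma^*\gamma)^{-1/2}$ is an isomorphism $M \to M^g$.
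\end{proof}

An {\it $n$-embedding} of $M$ in $M'$ is a $W$-linear map $M/p^n \to M'/p^n$ compatible with $F$, $V$, $G$ and the forms. If $M$ is local-local, then its image lies in $M'^{\,\loc}/p^n$.

\begin{lemma} \label{Lapprox}
For each $G$-crystal $M$ there is an $n \geq 1$ with the following property. If $M$ has an $n$-embedding in a $G$-crystal $M'$ of the same rank, then $M' \cong M$.
\end{lemma}

\begin{proof}
By the Dieudonn\'e-Manin theorem for $(A[1/p],\phi)$, Lemma \ref{Lrigid} applies with $\varpi=p$ and some $c$. Take $p^n=p^{2c+2}|G|$.
Lift the embedding to a linear map $\iota_0$, and set $\iota_1=|G|^{-1}\Tr \iota_0$ and $\iota=\iota_1(\iota_1^*\iota_1)^{-1/2}$.
Then $\iota$ is an equivariant isometry congruent to $\iota_0$ modulo $p^{2c+2}$. It identifies $M'$ with $M^g$, where $g=\iota^{-1}F\iota F^{-1} \equiv 1 \bmod p^{2c+1}$.
\end{proof}

\subsection{The curve $y^p-y=x^d$} \label{Smonomial}

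For $p \nmid d$, let $C_d$ be the curve $y^p-y=x^d$. It is the Harbater-Katz-Gabber curve of the unique action of $\ZZ/p$ on $k[[u]]$ with break $d$.
Its cohomology $M_d$ is a free module over $\OO=W[\pi]$, the quotient of $W[\ZZ/p]$ by the norm element. Inversion on $\ZZ/p$ induces the involution $\bar\pi=-\pi$.
Set $\mu_j=\lfloor pj/d \rfloor$ for $0<j<d$, and read subscripts modulo $d$. Note that $\mu_j+\mu_{-j}=p-1$.

\begin{lemma} \label{Lmonomial}
The module $M_d$ has an $\OO$-basis $e_1,\ldots,e_{d-1}$ with $Ve_{pj}=\pi^{\mu_j}e_j$.
Its polarization is ${\rm tr}_{\OO/W}(\pi^{2-p}\psi(\ ,\ ))$ for a hermitian form $\psi$ such that $\psi(e_i,e_j)$ is a unit if $i+j=d$ and is $0$ otherwise.
On a free $\OO$-module of finite rank, the traces for $\ZZ/p$ are the $\OO$-linear maps divisible by $\pi$.
\end{lemma}

\begin{proof}
Let $M(j)$ be the eigenspace on which $x \mapsto \zeta x$, for $\zeta^d=1$, acts by the Teichm\"uller lift $[\zeta]^j$. Then $VM(pj) \subset M(j)$.
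The space $VM_d/pM_d=H^0(C_d,\Omega^1)$ has basis $x^{j-1}y^r dx$, with $j \geq 1$, $r \geq 0$ and $rd+pj<(p-1)d$.
So its $j$th eigenspace has dimension $p-1-\mu_j$.
By duality, $M(j)/VM(pj)$ has dimension $\mu_j$. Thus $M(j)$ has rank one over $\OO$ and $VM(pj)=\pi^{\mu_j}M(j)$.
Lang's theorem for $\OO^\times$, applied to each orbit of $j \mapsto pj$, gives the basis.

The form $\psi$ exists and is perfect because $\pi^{p-2}$ generates the different. It is hermitian because $p-2$ is odd. It pairs $M(j)$ only with $M(-j)$.

For the last claim it suffices to treat $\OO$ itself. An equivariant map $\OO \to W[\ZZ/p]$ lands in the augmentation ideal, and multiplication by $1-\zeta_p$ factors through $W[\ZZ/p]$.
\end{proof}

\section{The Dieudonn\'e modules of covers with given local datum}

\subsection{Comparison with the Harbater-Katz-Gabber curves}

Let $Y$ be a $G$-curve with local datum $\Sigma$ such that $U=Y-S$ is affine.
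Let $\mathfrak m$ be the radical of $\Sigma$ and $L$ its total ring of fractions.
We use the de Rham-Witt complex \cite{Illusie} and its residue map \cite{Ekedahl, Rulling}. An element of $W\Omega^1_L$ is {\it regular} if it lies in $W\Omega^1_\Sigma$.
Computing hypercohomology from $U$ and ${\rm Spec}\,\Sigma$ shows that $H^1_{\rm crys}(Y/W)$ is the quotient of
\[ Z(Y)=\{(\omega,f) \in W\Omega^1(U) \times W(L)/W(\mathfrak m) \ \mid \ \omega+df \text{ is regular}\} \]
by the pairs $(da,b-a)$ with $a \in W\OO(U)$ and $b \in W(\Sigma)$. We need the following standard facts.
\begin{enumerate}
\item[(i)] Frobenius is induced by $(\omega,f) \mapsto (pF\omega,Ff)$. The image of $V$ is the kernel of the map to $H^1(Y,\OO_Y)$, so it consists of the classes of pairs $(\omega,Vf)$. The map $V^{-1}$ sends such a class to that of $(F\omega,f)$.
\item[(ii)] The pairs $(\omega,0)$ give $H^0(Y,W\Omega^1)$, which is the slope $1$ part.
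\item[(iii)] Up to a universal sign, the cup product of $(\omega_1,f_1)$ and $(\omega_2,f_2)$ is $\Res(f_1(\omega_2+df_2)-f_2\omega_1)$, where $\Res$ is the sum of the residues at $S$.
\item[(iv)] An element of $W\Omega^1_L$ differs from an element of $W\Omega^1(U)$ by a regular form if and only if its residues sum to zero on each component of $Y$.
\end{enumerate}

\begin{proposition} \label{Plocal}
For every $G$-curve $Y$ with local datum $\Sigma$, there is a stable isometry $M_\Sigma \to M(Y)$.
\end{proposition}

\begin{proof}
We may discard the components of $Y$ which do not meet $S$.
Write $M=M_\Sigma$, $U_0=Y_\Sigma-S$ and $\Lambda=W\OO(U_0)$.
Since $G$ acts freely on $U_0$, some function on $U_0$ has trace $1$. The trace of its Teichm\"uller lift is a unit, so there is $\theta \in \Lambda$ with $\sum_\tau \tau\theta=1$.
Hence a $\Lambda$-module with a compatible $G$-action has no higher cohomology, and each invariant element $x$ is the trace of $\theta x$.

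Each component of $Y_\Sigma$ meets $S$ once. This has two consequences.
First, $a \mapsto (da,-a)$ identifies $\Lambda$ with the kernel of $Z(Y_\Sigma) \to M$.
Second, forms on $U_0$ have residue zero at every point of $S$. So, by (iv), each $W$-linear map $M \to W\Omega^1(U_0)$ agrees modulo regular forms with some $W$-linear map $M \to W\Omega^1(U)$. We call the latter a {\it transfer} of the former.

Consider the $W$-linear sections $(\omega,f)\colon M \to Z(Y_\Sigma)$ such that $f(VM)$ lies in the image of $V$.
They exist by (i), as one sees using a basis of $M$ adapted to $VM$.
They form a torsor under the $\Lambda$-module of $W$-linear maps $M \to \Lambda$ taking $VM$ into $V\Lambda$.
So we can choose $(\omega,f)$ to be equivariant.

Let $\eta$ be a transfer of $\theta\omega$ and let $\omega'=\Tr \eta$. Then $\rho=\omega'-\omega=\Tr(\eta-\theta\omega)$ takes regular values.
Thus $(\omega',f)$ defines a filtered equivariant map $\alpha\colon M \to H^1_{\rm crys}(Y/W)$. By (iii),
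\[ \langle \alpha x,\alpha y\rangle-\langle x,y\rangle=\pm\Res\big(f(x)\rho(y)-f(y)\rho(x)\big). \]
The right side is the trace of the bilinear form obtained on replacing $\rho$ by $\eta-\theta\omega$. Hence $\alpha^*\alpha \sim 1$.

By (i), $(F\omega V,V^{-1}fV)$ is another equivariant section of $Z(Y_\Sigma) \to M$. It equals $(\omega+da,f-a)$ for an equivariant map $a\colon M \to \Lambda$.
So $\phi(\alpha)-\alpha$ is represented by $(F\omega'V-\omega',-a)$.
Let $\eta'$ be a transfer of $d(\theta a)$. Then $(\eta',-\theta a)$ maps $M$ to $Z(Y)$, and its trace has second coordinate $-a$.
By (ii), $\phi(\alpha)-\alpha$ is therefore the sum of a trace and a map into the slope $1$ part.

Write $\alpha=\alpha_0+\alpha_\loc+\alpha_1$ according to the slopes of the target. We have shown that $\phi(\alpha_\loc) \sim \alpha_\loc$ and $\phi(\alpha_0) \sim \alpha_0$.
On maps from $M$ to the slope $0$ part, $\phi^{-1}(h)=F^{-1}hF$ is integral, preserves traces and is topologically nilpotent.
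Hence $\alpha_0 \sim \phi^{-i}(\alpha_0) \sim 0$ for large $i$. It follows that
\[ \alpha_\loc^*\alpha_\loc=\alpha^*\alpha-\alpha_0^*\alpha_1-\alpha_1^*\alpha_0 \sim 1, \]
so $\alpha_\loc$ is a stable isometry.
\end{proof}

\subsection{The auxiliary curves}

From here through Section \ref{Smain}, fix a twist $N$ of $M_\Sigma$, and fix $n$ as in Lemma \ref{Lapprox} for $N$.
By Lemma \ref{Ltwist}, $N$ is local-local, and clearly $N^G=0$. Choose $l \geq 1$ with $F^lN+V^lN \subset p^nN$.

\begin{lemma} \label{Laux}
There are a disjoint union $C$ of curves of $p$-rank $0$, a decomposition $H^1_{\rm crys}(C/W)=D \oplus D'$ into isotropic Dieudonn\'e submodules, a $W$-linear map $q\colon D \to N$, and a filtered linear map $\beta_0\colon N \to D$ defined over the perfection of $k[t,t^{-1}]$, such that
\[ \phi(\beta_0) \equiv \beta_0 \bmod p^n, \qquad q\beta_0=[t]^{-1}. \]
The entries of $\beta_0$ are $W$-linear combinations of the elements $[t]^{-p^i}$ with $-l \leq i<l$.
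\end{lemma}

\begin{proof}
Let $d=p^{l+1}+1$. The basis vectors $v_i=e_{p^i}$ of $M_d$, for $|i| \leq l$, are distinct.
We have $\mu_{p^i}=0$ for $0 \leq i \leq l$. Since $p^{l+1} \equiv -1 \bmod d$, it follows that $\mu_{p^i}=p-1$ for $-l \leq i<0$.
Thus, for $0 \leq i \leq l$,
\[ V^{-i}v_0=v_i, \qquad F^{-i}v_0=\pm v_{-i}. \]
For a linear form $\ell$ on $N$, let $h(x)=[t]^{-1}\ell(x)v_0$.
For $0 \leq i \leq l$, the maps $\phi^i(h)=V^{-i}hV^i$ and $\phi^{-i}(h)=F^{-i}hF^i$ are integral, with values in the lines spanned by $v_i$ and $v_{-i}$. They are divisible by $p^n$ when $i=l$.
So $\beta_\ell=\sum_{-l \leq i<l}\phi^i(h)$ is filtered and fixed by $\phi$ modulo $p^n$. Its $v_0$-coordinate is $[t]^{-1}\ell$.

Let $\rank N=2a$ and let $C$ be the disjoint union of $4a$ copies of $C_d$.
The sum of $4a$ squares is a hyperbolic form over $\ZZ_p$. Hence $M_d \otimes \ZZ_p^{4a}=D \oplus D'$, with $D \cong D' \cong M_d^{2a}$ isotropic.
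Let $\beta_0=(\beta_\ell)$, where $\ell$ runs over the coordinates for a basis of $N$, and let $q$ be given by the $v_0$-coordinates.
\end{proof}

Let $Q=W[G] \otimes (D \oplus D')$ be the cohomology of the free $G$-curve $G \times C$. Put $Q_+=W[G] \otimes D$ and $Q_-=W[G] \otimes D'$.
Let $\beta=\Tr(1 \otimes \beta_0)\colon N \to Q_+$. Let $r\colon Q_+ \to N$ be $[t]q$ on $1 \otimes D$ and zero on $\tau \otimes D$ for $\tau \neq 1$.
Then $\beta$ is filtered and equivariant, and
\begin{equation} \label{Ebeta}
\phi(\beta) \equiv \beta \bmod p^n, \qquad r\beta=1.
\end{equation}

\subsection{Undoing a twist by a small change of Frobenius}

Let $R$ be the perfection of a power series ring $k[[t,y_1,\ldots,y_\nu]]$. A map over $W(R)$ {\it vanishes at $t=0$} if it becomes zero over $W(R/\sqrt{tR})$.
If $\epsilon$ is a skew endomorphism which vanishes at the closed point, then
\[ \Cay(\epsilon)=(1+\Tr \epsilon)(1-\Tr \epsilon)^{-1} \]
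is an equivariant isometry and $\Cay(\epsilon) \sim 1$.

\begin{proposition} \label{Pundo}
Let $z \sim 1$ be an equivariant isometry of $N_R$. There is a skew endomorphism $\epsilon'$ of $(N \oplus Q)_R$, vanishing at $t=0$, with the following property.
Let $R \to K$ be a map to an algebraically closed field in which $t \neq 0$, and let $H$ be $(N \oplus Q)_K$ with Frobenius $\Cay(\epsilon') \circ (zF \oplus F)$.
Then $N_K$ has an $n$-embedding in $H$, and $H^G$ is ordinary.
\end{proposition}

\begin{proof}
We regard maps between the summands of $N \oplus Q_+ \oplus Q_-$ as endomorphisms of the sum. Identities involving $\beta$ are taken over $R[1/t]$.
We construct three equivariant isometries over $R$.

Since $z \sim 1$, there is a skew endomorphism $c$ of $N_R$ with $\Tr c=(z-z^*)/2$. By Lemma \ref{Ltwist}(1) at the closed point, $1+z$ is invertible.
Define equivariant maps $b\colon N \to Q_-$, $v\colon Q_+ \to Q_-$ and $u\colon Q_+ \to N$ by
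\[ b=\Tr(r^*c), \qquad v=\Tr(r^*cr), \qquad u^*=2b(1+z)^{-1}. \]
They vanish at $t=0$, because $r$ does, and $v$ is skew. Multiplying out shows that
\[ \Psi_1=1+u-u^*-\tfrac12u^*u+v \]
is an isometry; it is an Eichler transformation.
From $r\beta=1$ we get $v\beta=b=\frac12u^*(1+z)$ and $\beta^*u^*=(z-z^{-1})(1+z)^{-1}=1-z^*$. So $u\beta=1-z$. Therefore
\[ \Psi_1(z+\beta)=z+\beta+(1-z)-u^*z-\tfrac12u^*(1-z)+\tfrac12u^*(1+z)=1+\beta. \]

Choose $g_1 \in {\rm GL}(D)$ carrying $FD/pD$ to a complement of $VD/pD$, so that $(D,g_1F)$ is ordinary. Let $g_D=1+[t]^{p^l}(g_1-1)$.
The determinant of $g_DF$ on $D/VD$ is a polynomial in $t$ which is non-zero at $t=1$.
The image of $t$ in $K$ is transcendental over $k$, since it is non-zero and $t-\lambda$ is a unit of $R$ for all $\lambda \in k^\times$. So $(D_K,g_DF)$ is ordinary.

Let $\Psi_2$ be the isometry which is $g_+=1 \otimes g_D$ on $Q_+$, is $(g_+^*)^{-1}$ on $Q_-$, and is the identity on $N$.
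Define $w\colon Q_- \to N$ by $w^*=(g_+-1)\beta$. By the last sentence of Lemma \ref{Laux}, $w$ is defined over $R$ and vanishes at $t=0$.
The isometry $\Psi_3=1+w-w^*-\frac12w^*w$ satisfies
\[ \Psi_3\Psi_2(1+\beta)=1+g_+\beta-w^*=1+\beta. \]

Let $\Psi=\Psi_3\Psi_2\Psi_1$. Each $\Psi_i-1$ is a sum of equivariant maps factoring through the free module $Q$, so $\Psi \sim 1$.
Thus $(\Psi-1)(\Psi+1)^{-1}$ is a skew trace which vanishes at $t=0$. Write it as $\Tr \epsilon'$ with $\epsilon'$ skew.
Subtracting from $\epsilon'$ its value at $t=0$, we may assume that $\epsilon'$ vanishes there. Then $\Psi=\Cay(\epsilon')$.

The map $\iota=1+\beta\colon N_K \to H$ is filtered and equivariant. It is isometric because $Q_+$ is isotropic.
By \eqref{Ebeta}, the Frobenius $F_H$ of $H$ satisfies
\[ F_H\,\iota\, F^{-1}=\Psi(z+\phi(\beta)) \equiv \iota \bmod p^n. \]
So $\iota$ commutes with $F$ and $V$ modulo $p^n$, and gives an $n$-embedding.

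Since $N^G=0$, we have $H^G=Q_K^G$, and $u$ and $w$ vanish on this module. So $\Psi$ acts on it by $\Psi_2(1+v)$.
Thus $Q_-^G$ gives a Dieudonn\'e submodule of $H^G$. The quotient is $(D_K,g_DF)$ and the submodule is its dual. Both are ordinary.
\end{proof}

\subsection{A family of covers}

We use Zink's displays \cite{Zink}, and Lau's functor from $p$-divisible groups to displays, which is compatible with base change and duality \cite{Lau}. Over a perfect ring, a display is a Dieudonn\'e module.
By a {\it deformation} of a local-local $G$-crystal we mean a display lifting it, with compatible polarization and $G$-action.
Its Kodaira-Spencer classes are symmetric bilinear forms on the Hodge filtration of the closed fibre.

Let $Y_1=Y_\Sigma \sqcup (G \times C)$. Its cohomology is the local-local $G$-crystal $M_\Sigma \oplus Q$, with Hodge filtration $\Omega=H^0(Y_1,\Omega^1)$.

\begin{lemma} \label{Lfamily}
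There are a ring $B=k[[t,s_1,\ldots,s_m]]$, a projective nodal curve over $B$ with $G$-action, and a deformation $\cP$ of $M_\Sigma \oplus Q$ over $B$, with the following properties.
\begin{enumerate}
\item For each geometric point $x$ of ${\rm Spec}\,B$, the normalization $Y_x$ of the fibre is a $G$-curve with local datum $\Sigma$, and $M(Y_x) \cong \cP_x^\loc$. If $t(x) \neq 0$, then $Y_x$ is connected.
\item The Kodaira-Spencer classes of $\cP$ in the directions $\partial/\partial s_i$ span the space of traces of symmetric bilinear forms on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point $P$ of $Y_1$ with a local coordinate gives an evaluation map ${\rm ev}_P\colon \Omega \to k$. These maps span the dual of $\Omega$. As $p$ is odd, the forms
\[ \kappa(P,P')={\rm ev}_P \otimes {\rm ev}_{P'}+{\rm ev}_{P'} \otimes {\rm ev}_P \]
span all symmetric forms, even if $(P,P')$ is confined to a dense open subset of $Y_1 \times Y_1$.
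Choose pairs $(P_i,P_i')$, for $1 \leq i \leq m$, whose forms span.
Choose additional pairs such that gluing the two points of each additional pair makes $Y_1$ connected.
We take all of these points in distinct free orbits.

Glue the two points of every translate of every pair.
Deform the resulting curve trivially away from the nodes. At the nodes above $(P_i,P_i')$ deform it by $\xi\xi'=s_i$, and at the additional nodes by $\xi\xi'=t$. Here $\xi,\xi'$ are the translates of the chosen coordinates.
This formal curve has a $G$-action and is algebraic by Grothendieck's existence theorem.
The fixed schemes of non-trivial elements of $G$ are finite over $B$ and lie in the completion along $S$, where the family is constant. So every $Y_x$ has local datum $\Sigma$.
If $t(x) \neq 0$, then separating the nodes which persist over the closure of $x$ gives a nodal family with connected closed fibre. So $Y_x$ is connected.

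Let ${\mathcal A}$ be the abelian part of the Raynaud extension of the relative Jacobian \cite[Chapters II and III]{FC}. It is a principally polarized abelian scheme over $B$ deforming $\Jac(Y_1)$. Let $\cP$ be its display.
The group $\Jac(Y_x)[p^\infty]$ has a filtration whose graded pieces are a multiplicative group, ${\mathcal A}_x[p^\infty]$, and an \'etale group. This filtration is compatible with $G$ and with the Weil pairings (loc.\ cit.), which proves (1).

Smoothing a single node $(P,P')$ varies the abelian part to first order by $\kappa(P,P')$, up to a universal sign.
Over ${\mathbb C}$ this is the variational formula of Fay and Yamada \cite{Yamada}.
It follows over $k$ by lifting the curve, the points and the coordinates to $W$, without the group action.
Summing over an orbit of nodes shows that $\partial/\partial s_i$ has class $\pm\Tr \kappa(P_i,P_i')$. This proves (2).
\end{proof}

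Choose a $W(B)$-basis $(\epsilon_i)$ for the skew endomorphisms of the module underlying $\cP$. Introduce variables $y=(y_{ij})$ with $0 \leq j<n$, and set
\[ \epsilon=\sum_i (y_{i0},\ldots,y_{i,n-1},0,0,\ldots)\,\epsilon_i, \qquad e=\Cay(\epsilon). \]
Let $\cP'$ be the display over $B[[y]]$ obtained from $\cP$ by composing $F$ and $V^{-1}$ with $e^{-1}$. It is again a deformation of $M_\Sigma \oplus Q$, and it equals $\cP$ when $y=0$.
Let $R_0=k[[t,y]]$ and let $R$ be its perfection.

\begin{lemma} \label{Lsplit}
There is a local $R_0$-algebra map $B[[y]] \to R_0$ over which $\cP'$ is the orthogonal direct sum of a deformation $\cM$ of $M_\Sigma$ and the constant deformation of $Q$.
\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the maximal ideal of $R_0$.
Suppose that the images of the $s_i$ have been chosen modulo $\mathfrak n^j$ so that the inclusion of $Q$ lifts to a map of displays $h\colon Q \to \cP'$ over $R_0/\mathfrak n^j$. By rigidity, $h$ is equivariant and isometric.
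Lift the images of the $s_i$ arbitrarily modulo $\mathfrak n^{j+1}$, and let $J=\mathfrak n^j/\mathfrak n^{j+1}$.

By crystalline deformation theory \cite{Zink}, $h$ induces a map on the values of the crystals on $R_0/\mathfrak n^{j+1}$, and $h$ lifts exactly when this map preserves the Hodge filtrations.
The obstruction is a $G$-invariant bilinear map $o\colon \Omega_Q \times \Omega \to J$, where $\Omega_Q=VQ/pQ$.
It is symmetric on $\Omega_Q \times \Omega_Q$, because the map of crystals is isometric and both Hodge filtrations are isotropic.

The projection ${\rm pr}\colon \Omega \to \Omega_Q$ is a trace, since $\Omega_Q$ is free over $k[G]$. So the symmetric form
\[ o({\rm pr}\,x,x')+o({\rm pr}\,x',x)-o({\rm pr}\,x,{\rm pr}\,x'), \]
which extends $o$, is a trace. As $p$ is odd, it is the trace of a symmetric form.
Changing the image of $s_i$ by $\delta \in J$ changes $o$ by $\pm\delta$ times the restriction of the class of $\partial/\partial s_i$.
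By Lemma \ref{Lfamily}(2), we can therefore make $o=0$.
Pass to the limit, and let $\cM$ be the orthogonal complement of the image of $h$.
\end{proof}

We have not controlled $\cM$ infinitesimally. Proposition \ref{Plocal} controls it at every point, and this suffices over $R$.

\begin{lemma} \label{Ltrivial}
There is an equivariant isometry $z \sim 1$ of $N_R$ such that $\cM_R \cong (N_R,zF)$, compatibly with $G$ and the forms.
\end{lemma}

\begin{proof}
Let $x$ be a geometric point of ${\rm Spec}\,R$.
Proposition \ref{Plocal} and Lemma \ref{Lfamily}(1) give a stable isometry $M_\Sigma \to \cP_x$ over the field of $x$.
It is also a stable isometry to $\cP'_x$, since $e \sim 1$. Its projection to $\cM_x$ is again one, since the projector onto $Q$ is a trace.
By Lemma \ref{Ltwist}(3), $\cM_x$ is a twist of $M_\Sigma$, and hence of $N$.

We use the following observation twice.
Let a smooth algebraic group $\Gamma$ act on a $k$-variety, and let $v$ be an $R$-point all of whose geometric points lie in the orbit of a $k$-point $v_0$. Then $v \in \Gamma(R)v_0$.
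Indeed, $v$ factors through the orbit because $R$ is reduced.
Let $\Gamma_0$ be the reduced stabilizer of $v_0$. The map from $\Gamma/\Gamma_0$ to the orbit is a universal homeomorphism, so $v$ lifts to $\Gamma/\Gamma_0$ because $R$ is perfect.
It then lifts along the smooth surjection $\Gamma \to \Gamma/\Gamma_0$ because $R$ is strictly henselian.

Let ${\mathcal K}$ be the $W$-group scheme of filtered isometries of $N$, and let ${\mathcal K}_G$ be that of equivariant filtered isometries.
These are the unitary groups of $W$-orders with involution, so they are smooth as $p$ is odd.
Their points modulo $p|G|$ form smooth algebraic $k$-groups, by Greenberg's construction. By smoothness, $R$-points of these groups lift to $W(R)$.

The Hodge filtration of $\cM_R$ is Lagrangian, so we can identify $\cM_R$ with $N_R$ as a filtered symplectic module.
This gives two actions $\rho,\rho'\colon G \to {\mathcal K}(W(R))$, coming from $N$ and from $\cM$. They are conjugate at every geometric point.
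By the observation, we may assume that they agree modulo $p|G|$.
Then $\gamma=|G|^{-1}\sum_\tau \rho'(\tau)\rho(\tau)^{-1}$ is congruent to $1$ modulo $p$, and the filtered isometry $\gamma(\gamma^*\gamma)^{-1/2}$ conjugates $\rho$ to $\rho'$.
So we may assume that $\rho=\rho'$. Then $\cM_R=(N_R,gF)$ for an equivariant isometry $g$.

Let $\bar A$ be $\End_{W[G]}(N)$ modulo traces. It is killed by $|G|$, so $\bar A \otimes W(R)$ is the set of $R$-points of an affine space.
The Greenberg group of ${\mathcal K}_G$ acts on this space by $\gamma \cdot a=\gamma a\phi(\gamma)^{-1}$.
Each $\cM_x$ is a twist of $N$, so at every geometric point the class of $g$ lies in the orbit of $1$.
By the observation, $g \sim \gamma\phi(\gamma)^{-1}$ for some $\gamma \in {\mathcal K}_G(W(R))$. Take $z=\gamma^{-1}g\phi(\gamma)$.
\end{proof}

\subsection{Main result} \label{Smain}

\begin{proof}[Proof of Theorem \ref{Tmain}]
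If (a) holds, then $M(Y)$ and $M_\Sigma$ have the same rank by \eqref{Erank}. So (b) follows from Proposition \ref{Plocal} and Lemma \ref{Ltwist}(3).

Conversely, let $N$ be a twist of $M_\Sigma$. By Lemmas \ref{Lsplit} and \ref{Ltrivial}, $\cP_R$ is $(N \oplus Q)_R$ with Frobenius
\[ \Cay(\epsilon) \circ (zF \oplus F). \]
Let $\epsilon'$ be given by Proposition \ref{Pundo} for this $z$. We look for a point where $t \neq 0$ and $\epsilon \equiv \epsilon' \bmod p^n$.

Write $\epsilon'=\sum_i (y'_{i0},y'_{i1},\ldots)\,\epsilon_i$. Since $\epsilon'$ vanishes at $t=0$, there is an $a$ such that $(y'_{ij})^{p^a} \in tR_0$ for all $i$ and all $j<n$.
Consider the ideal
\[ \mathfrak a=\big(y_{ij}^{p^a}-(y'_{ij})^{p^a}\big)_{i,\,j<n} \subset R_0=k[[t,y]]. \]
It has $\dim R_0-1$ generators, so $\dim R_0/\mathfrak a \geq 1$ by Krull's theorem.
On the other hand, $R_0/(\mathfrak a,t)=k[[y]]/(y_{ij}^{p^a})$ is Artinian.
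So some prime ideal contains $\mathfrak a$ but not $t$. It gives a geometric point $x\colon R \to K$ at which $t \neq 0$ and $\epsilon \equiv \epsilon' \bmod p^n$.

The crystal $\cP_x$ agrees modulo $p^n$ with the crystal $H$ of Proposition \ref{Pundo}. So $\cP_x^G$ is ordinary and $N_K$ has an $n$-embedding in $\cP_x^\loc$.
By Lemma \ref{Lfamily}(1), $Y_x$ is a connected $G$-curve over $K$ with local datum $\Sigma$, and $M(Y_x) \cong \cP_x^\loc$.
In particular $M(Y_x)^G=0$, so $Y_x/G$ is ordinary.

It remains to descend from $K$ to $k$.
An action of a finite group on $k[[u]]$ is determined up to conjugacy by its reduction modulo a large power of $u$.
Indeed, for two faithful actions which agree to high order, Hensel's lemma gives an automorphism close to the identity which matches the two norms of $u$. This automorphism conjugates one action to the other.
Also, the $n$-embedding corresponds to a homomorphism between $\Jac(Y_x)[p^n]$ and a finite group scheme defined over $k$, compatible with $G$ and the pairings.
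So the $G$-curve, a sufficiently deep truncation of its local datum, and the $n$-embedding all spread out over a finitely generated $k$-subalgebra of $K$.

A general $k$-point gives a connected $G$-curve $Y$ with local datum $\Sigma$ and ordinary quotient, together with an $n$-embedding of $N$ in $M(Y)$.
By \eqref{Erank} and Lemma \ref{Lapprox}, $M(Y) \cong N$.
\end{proof}

\subsection{Artin-Schreier covers}

\begin{proof}[Proof of Theorem \ref{TAS}]
Part (1) is Theorem \ref{Tmain} combined with Lemma \ref{Lmonomial}.

For (2), note that if $d\gamma=p-1$, then $pj \equiv j \bmod d$ and $Ve_j=\pi^{j\gamma}e_j$.
So $\phi$ multiplies each matrix unit of $A=\End_\OO(\bigoplus_i M_{d_i})$ by a power of $\pi$.
Grouping the matrix units by the sign of the exponent shows that Lemma \ref{Lrigid} applies with $\varpi=\pi$ and $c=0$. Hence $M(Y) \cong \bigoplus_i M_{d_i}$.
The operators $V$ and $F$ shift the vectors $\pi^ie_j$ by $j\gamma$ and $(d-j)\gamma$ places, up to sign. Rescaling along each cycle removes the signs, so $\OO e_j$ is the Dieudonn\'e module of $H_{j\gamma,(d-j)\gamma}$.
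The value of $s$ comes from the Deuring-Shafarevich formula.

For (3), let $d$ be a break which does not divide $p-1$. We twist only the summand $M=M_d$.
For $i \neq d/2$, the transvection $g_i(x)=x+\pi\psi(x,e_i)e_i$ is an isometry, since $\bar\pi=-\pi$. It adds a unit multiple of $\pi e_i$ to $e_{-i}$ and fixes the other basis vectors.
By (1), both $V$ and $V'=Vg_i$ occur as the Verschiebung.

{\bf Case 1:} Suppose $(p,d) \neq (3,5)$. We claim that some $j$ satisfies
\[ \mu_j \leq (p-3)/2, \qquad \mu_{pj} \geq (p+1)/2. \]
If $d<p$, let $\rho \geq 2$ be the remainder of $p$ modulo $d$, and take the least $j$ with $j\rho>d/2$. Then $j<d/2<j\rho<d$, which gives both inequalities.
If $d>p$ and $d \neq 2p-1$, take $j=\lfloor d/p \rfloor$. Then $\mu_j=0$ and $2p^2j \geq (p+1)d$.
If $d=2p-1$ and $p \geq 5$, take $j=3$. Then $\mu_j=1$ and $pj \equiv p+1 \bmod d$. This proves the claim.

Let $i=pj \bmod d$. The lattices $V^2M$ and $V'^2M=Vg_iVM$ differ only in the plane $\OO e_j \oplus \OO e_{-j}$. There they are spanned by the columns of
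\[ \begin{pmatrix} \pi^a & 0 \\ 0 & \pi^{b} \end{pmatrix} \quad \text{and} \quad \begin{pmatrix} \pi^a & ({\rm unit})\,\pi^c \\ 0 & \pi^{b} \end{pmatrix}, \]
where $a=\mu_i+\mu_j$, $b=2(p-1)-a$ and $c=p-\mu_i+\mu_j$. The claim says that $c<\min(a,b)$.
This plane contributes $p-1+\min(a,b)$ to $\dim M/(V^2M+pM)$, and $p-1+c$ to $\dim M/(V'^2M+pM)$.
The $a$-number is
\[ \dim M/(FM+VM)=\dim M/(V^2M+pM)-\dim M/VM, \]
so it is smaller for $V'$ than for $V$.

{\bf Case 2:} Suppose $(p,d)=(3,5)$. Then $Ve_3=e_1$, $Ve_1=\pi e_2$, $Ve_2=\pi^2e_4$ and $Ve_4=\pi e_3$, so $V^4M=p^2M$.
For $i=3$ we find $V'^4e_3=\pi^4e_3+({\rm unit})\,\pi^3e_2 \notin p^2M$. So the $W$-modules $M/V^4M$ and $M/V'^4M$ are not isomorphic.

In both cases the difference persists after adding the other summands.
\end{proof}

\begin{example}
Let $p \equiv 2 \bmod 3$, and consider $\ZZ/p$-covers of ordinary curves with a single branch point, of break $3$.
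For an isometry $g \equiv 1 \bmod \pi$, let $\nu$ be the $\pi$-adic valuation of the coefficient of $e_2$ in $ge_1$.
Since $ge_1$ is isotropic for $\psi$, the value of $\nu$ is odd or infinite. Transvections give all such values.
In the basis $e_1,\ \pi^{(p+1)/6}e_2$, the first diagonal entry of $Vg$ has valuation $(p-2)/3+\nu$. The off-diagonal entries have valuation $(p-1)/2$, and the last entry has larger valuation.
So $M(Y)$ has slopes $\lambda$ and $1-\lambda$, each with multiplicity $p-1$, and the values of $\lambda \leq 1/2$ that occur are exactly
\[ \lambda=\frac12 \qquad \text{and} \qquad \lambda=\frac{a}{p-1}, \ \text{ with } a \text{ even and } \frac{p+1}{3} \leq a<\frac{p-1}{2}. \]
\end{example}

Larger groups give families with constant $p$-divisible group in which a break does not divide $p-1$.
Let $P(x)$ be an additive polynomial of degree $p^h>1$, and let $C_P$ be the curve $y^p-y=xP(x)$.
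By \cite{GV}, there is a separable additive polynomial $E(x)$ of degree $p^{2h}$ such that the translations by its roots lift to $C_P$. The lifts form an extraspecial group $G$ of order $p^{2h+1}$, whose center is generated by $y \mapsto y+1$.

\begin{corollary} \label{Cfamilies}
Let $f$ be a rational function which vanishes at $\infty$ and has $m$ poles, all simple. The curve $Y\colon y^p-y=xP(x)+f(E(x))$ satisfies
\[ \Jac(Y)[p^\infty] \cong ({\mathbb Q}_p/\ZZ_p \times \mu_{p^\infty})^{mp^{2h}(p-1)} \times \Jac(C_P)[p^\infty]. \]
In particular, its $p$-rank, Newton polygon, $a$-number and Ekedahl-Oort type depend on $f$ only through $m$.
\end{corollary}

\begin{proof}
The group $G$ acts on $Y$ by the same formulas as on $C_P$, with quotient $\PP^1$.
We have $f(E)=w^p-w$ for some $w \in k[[1/E]]$. So the completions of $Y$ and $C_P$ above $\infty$ are equivariantly isomorphic.
The other inertia groups have order $p$ and break $1$, and contribute nothing to $M_\Sigma$. Thus $M_\Sigma=M(C_P)$.

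This module has rank $p^h$ over $\OO$, which is the degree of a faithful irreducible representation of $G$. Hence $\End_{W[G]}(M_\Sigma)=\OO$, and $\phi$ is bijective on it.
By Lemma \ref{Ltwist}(1), the traces lie in $\pi\OO$. By Lemma \ref{Lrigid} with $c=0$, every twist of $M_\Sigma$ is isomorphic to $M_\Sigma$.
The result follows from Theorem \ref{Tmain} and the Deuring-Shafarevich formula.
\end{proof}

\subsection{Open questions}

The results above leave two natural problems.

{\bf Question 1:} Which twists of $M_\Sigma$ occur over a fixed base curve, such as $\PP^1$? How small can the genus of $X$ be for a given twist?

{\bf Question 2:} What is the analogue of Theorem \ref{Tmain} for $p=2$?

The proof of Proposition \ref{Plocal} does not use that $p$ is odd, but the construction of isometries divides by $2$ throughout.

\end{document}
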